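\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pa}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}{\operatorname{av}}
\newcommand{\re}{\operatorname{Re}}

\title{All integrable perturbations of the soliton hierarchies of AKNS, KN and WKI types associated with so(3,$\mathbb{R}$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A term $he_1$ is added to the so(3,$\mathbb{R}$) spectral matrices of Ablowitz-Kaup-Newell-Segur (AKNS), Kaup-Newell (KN) and Wadati-Konno-Ichikawa (WKI) types. Here $h$ is any differential function of the potentials $p,q$ that is regular at zero, with no bound on its order and no symmetry assumed. We determine exactly when the zero curvature formulation produces a local hierarchy. Up to local rotations of the potentials, there is one four-parameter family of algebraic perturbations for each type, together with the exceptional family $h=\kappa^2+\kappa p$ for the KN type. All the resulting hierarchies are bi-Hamiltonian and Liouville integrable. The classification is also carried out over $\mathbb{C}$, where it covers the classical sl(2) spectral problems.
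\end{abstract}

\noindent\textbf{Key words:} matrix spectral problems, classification, bi-Hamiltonian structures, Liouville integrability

\section{Introduction}

A basic question in soliton theory is which matrix spectral problems generate hierarchies of local evolution equations. The AKNS, KN and WKI problems \cite{AKNS,KN,WKI} are standard examples. Many others have been obtained by adding a well-chosen function of the potentials to one of their spectral matrices, and then applying the zero curvature formulation and the trace identity \cite{Tu}. Our aim is to find all the functions for which this procedure works.

We use the basis $e_1,e_2,e_3$ of so(3,$\mathbb{R}$) with
\[
[e_1,e_2]=e_3,\quad [e_2,e_3]=e_1,\quad [e_3,e_1]=e_2,
\]
and consider the spectral problems
\begin{equation}\label{SP}
\phi_x=U\phi,\qquad U=(\mu(\lambda)+h)e_1+\nu(\lambda)(pe_2+qe_3),\qquad u=(p,q)^T,
\end{equation}
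where $h=h(u,u_x,\dots)$ and
\[
(\mu,\nu)=(\lambda,1)\ \ \text{(AKNS)},\qquad (\lambda^2,\lambda)\ \ \text{(KN)},\qquad (\lambda,\lambda)\ \ \text{(WKI)}.
\]
For $h=0$ these were studied by Ma \cite{MA1,MA2} and by Ma, Manukure and Zheng \cite{MMZ}. Tsuchida \cite{Ts1} pointed out that they become the classical problems in the variables $p\pm iq$. Li, Shen, Ma and Yu \cite{LSMY} showed that $h=\alpha(p^2+q^2)$ gives bi-Hamiltonian hierarchies of AKNS and KN types, and they asked for a generalization of WKI type. (Their AKNS matrix differs from ours by the automorphism that changes the signs of $e_1$ and $e_3$.)

Further perturbations have been found one at a time. For the sl(2) WKI problem, Xu \cite{Xu} used $\alpha p$ and Zhu, Yu, Shen and Ma \cite{ZYSM} used $\alpha\sqrt{1+pq}$; see \cite{SWJH} for both. Other so(3,$\mathbb{R}$) examples appear in \cite{SJJM}, and sums of derivatives of a quadratic density are suggested in \cite{SLJM}. The most general construction known to us is Kundu's \cite{Ku1,Ku2}. He rotates the phase of a solution of the nonlinear Schr\"odinger (NLS) or derivative NLS hierarchy by the integral of a conserved density. In \cite{Ku2} this is worked out for the mass and the momentum, and proposed for the energy and all higher densities. Transformations of this kind also occur in \cite{MSY2}. To our knowledge, it has not been determined which $h$ are possible.

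We settle this for all $h$ that are regular at $u=0$ (Theorem \ref{main}). Up to local rotations of $(p,q)$, a local hierarchy exists in exactly two cases:
\begin{itemize}
\item[(I)] $h$ solves an equation of degree at most two, built from a constant and the mass, momentum and energy densities;
\item[(II)] the problem is of KN type and $h=\kappa^2+\kappa p$ with $\kappa>0$.
\end{itemize}
Family (I) contains both hierarchies of \cite{LSMY}, and it gives a complete answer, within the form \eqref{SP}, to the WKI question raised there. It also follows that Kundu's sequence ceases to give local equations, regular at zero, after the energy.

The plan is the following. In Section 2 we construct the hierarchies (I) and (II) and their bi-Hamiltonian structures. In Section 3 we prove that there are no others, and extend the result to complex coefficients. Section 4 contains concluding comments.

\section{Generalized equations of AKNS, KN and WKI types associated with so(3,$\mathbb{R}$)}

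\subsection{Hierarchies of generalized equations}

Let $\A$ be the ring of real formal power series that depend on finitely many of $p,q,p_x,q_x,\dots$. It contains the differential polynomials and all differential functions analytic at $u=0$. ``Local'' means belonging to $\A$ or to its complexification. We write $\pa=d/dx$, $F_{(d)}$ for the homogeneous part of $F$ of degree $d$, $O(d)$ for terms of degree at least $d$, and $\equiv$ for equality modulo total derivatives. A prime denotes the Gateaux derivative.

Identify $be_2+ce_3$ with $b+ic$ and put $\ip{y}{z}=\re(\bar yz)$. Then $[e_1,z]=iz$ and $[y,z]=\ip{iy}{z}e_1$. Let
\[
w=p+iq,\quad w_k=\pa^kw,\quad \rho=|w|^2,\quad j=\ip{iw}{w_x}=pq_x-qp_x,\quad s=\sqrt{1+\rho}.
\]
A function has \emph{charge} $n$ if a constant rotation $w\mapsto e^{i\theta}w$ multiplies it by $e^{in\theta}$. It is \emph{invariant} if $n=0$.

We first recall the case $h=0$ from \cite{MA1,MA2,MMZ}. There we write $\psi$ for $w$ and $U_0$ for $U$. The stationary equation $W_x=[U_0,W]$ has a local solution
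\[
W=\sum_{n\ge0}\Bigl(a_ne_1+\frac{\nu}{\mu}G_n\Bigr)\mu^{-n},\qquad W|_{\psi=0}=e_1,\qquad G_n=(-i\pa)^n\psi+O(3),
\]
with $a_n$ invariant and $G_n$ of charge one. For $m\ge2$, the flow $\psi_{t_m}=K_m$ of order $m$ is the zero curvature equation of $U_0$ and $V_0^{[m]}$, where
\[
\begin{array}{l|l|l|l}
 & V_0^{[m]} & K_m & K_2\\ \hline
\text{AKNS} & -(\lambda^mW)_+ & -iG_m & i\psi_{xx}+\tfrac i2\rho\psi\\[2pt]
\text{KN} & -\lambda(\lambda^{2m-1}W)_+ & -\pa G_{m-1} & i\psi_{xx}+\tfrac12(\rho\psi)_x\\[2pt]
\text{WKI} & -\lambda(\lambda^{m-1}W)_++a_{m-1}U_0 & i\pa^2G_{m-2} & i(\psi/s)_{xx}
\end{array}
\]
These flows commute. Each $G_n$ is the gradient of $\frac12\int I_n\,dx$, where $I_n=O(2)$ is an invariant local density conserved by all the flows. The first three densities may be taken as
\[
\begin{array}{l|l|l|l}
 & I_0 & I_1 & I_2\\ \hline
\text{AKNS} & \rho & j & |\psi_x|^2-\tfrac14\rho^2\\[2pt]
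\text{KN} & \rho & j-\tfrac14\rho^2 & |\psi_x|^2-\tfrac34\rho j+\tfrac18\rho^3\\[2pt]
\text{WKI} & 2(s-1) & 2j/(s^2+s) & (|\psi_x|^2+j^2)/s^5
\end{array}
\]

Now let $h\in\A$ and $D=\pa-ih$. For a local function $F$ of $\psi$, let $\widetilde F$ be the result of replacing $\pa^k\psi$ by $D^kw$, and likewise for the conjugates. If $F$ has charge $n$, then $\widetilde{\pa F}=(\pa-inh)\widetilde F$. Hence $\widetilde W$ solves the stationary equation for $U$. As in \cite{LSMY}, we take the Lax matrices with a modification term,
\[
V^{[m]}=\widetilde V_0^{[m]}+f_me_1 .
\]
Write $V_0^{[m]}=Ae_1+Z$. The unperturbed equation says that $A_x=\nu\ip{i\psi}{Z}$ and $\nu K_m=Z_x-i\mu Z+i\nu A\psi$. Applying the tilde to both identities gives
\begin{equation}\label{curv}
U_{t_m}-V^{[m]}_x+[U,V^{[m]}]=(h_{t_m}-f_{m,x})e_1+\nu\,(w_{t_m}-\widetilde K_m-if_mw).
\end{equation}
The zero curvature equations are therefore the hierarchy
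\begin{equation}\label{SH}
w_{t_m}=\widetilde K_m+if_mw,\qquad m\ge2,
\end{equation}
together with the condition $h_{t_m}=f_{m,x}$. Define scalar differential operators by
\[
Ly=h'[iyw],\qquad P=\pa-L .
\]
The coefficients of $L$ vanish at $u=0$. The condition becomes
\begin{equation}\label{adm}
Pf_m=h'[\widetilde K_m].
\end{equation}
We call $h$ \emph{admissible} if \eqref{adm} has a solution $f_m\in\A$ for every $m\ge2$.

A \emph{local rotation} is a change of potentials
\begin{equation}\label{rot}
\hat w=e^{i\theta}w,\qquad \theta=\theta(p,q,\rho_x,\dots,\pa^N\rho),
\end{equation}
with $\theta$ a real power series. It fixes $\rho$ and its derivatives. By the formal inverse function theorem its inverse has the same form, so local rotations form a group. The gauge transformation $\hat\phi=\exp(\theta e_1)\phi$ preserves the form of $U$ and $V^{[m]}$, with
\[
\hat h[\hat w]=h+\theta_x,\qquad \hat f_m[\hat w]=f_m+\theta_{t_m},\qquad \hat D^k\hat w=e^{i\theta}D^kw .
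\]
It therefore preserves admissibility, and we call $h$ and $\hat h$ \emph{equivalent}.

\begin{proposition}\label{suff}
The following perturbations are admissible.
\begin{itemize}
\item[\rm(I)] For each of the three types and any $c,\alpha_0,\alpha_1,\alpha_2\in\mathbb{R}$, the unique solution $h\in\A$ of
\begin{equation}\label{I}
h=I(w,\,w_x-ihw),\qquad I(\psi,\psi_x)=c+\alpha_0I_0+\alpha_1I_1+\alpha_2I_2 .
\end{equation}
\item[\rm(II)] For the KN type, $h=\kappa^2+\kappa p$ with $\kappa>0$.
\end{itemize}
\end{proposition}

\begin{proof}
(I) We follow the idea of \cite{Ku2}. The $h$-derivative of the right side of \eqref{I} vanishes at $w=0$. So the solution exists, is unique and invariant, and is analytic at zero. The unperturbed flows satisfy $I_{t_m}=\pa F_m$ with $F_m$ local and invariant. Put $f_m=\widetilde F_m$, define $w_{t_m}$ by \eqref{SH}, and let $\Omega=h_{t_m}-f_{m,x}$. Then
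\[
(Dw)_{t_m}=D\widetilde K_m+if_mDw-i\Omega w .
\]
Differentiate \eqref{I} with respect to $t_m$. The terms $if_mw$ and $if_mDw$ cancel because $I$ is invariant, and we obtain
\[
h_{t_m}=f_{m,x}-\Omega\ip{\widetilde{I_{\psi_x}}}{iw},
\]
where $I_{\psi_x}$ is the gradient of $I$ in its second argument. Thus $\Omega\,(1+\ip{\widetilde{I_{\psi_x}}}{iw})=0$, and $\Omega=0$.

(II) The complex span $\mathfrak b$ of $e_1+ie_2$ and $e_3$ is a subalgebra of so(3,$\mathbb{C}$) that does not contain $e_1$. At $\lambda=i\kappa$ we have $U=\kappa p(e_1+ie_2)+i\kappa qe_3\in\mathfrak b$. The $e_1$-component of $\widetilde V_0^{[m]}$ is even in $\lambda$, and the other two are odd. So its value at $i\kappa$ is $v_1e_1+iv_2e_2+iv_3e_3$ with $v_1,v_2,v_3\in\A$. Put $f_m=v_2-v_1$, so that $V^{[m]}(i\kappa)\in\mathfrak b$, and define $w_{t_m}$ by \eqref{SH}. Then \eqref{curv} at $\lambda=i\kappa$ gives $(h_{t_m}-f_{m,x})e_1\in\mathfrak b$. Hence $h_{t_m}=f_{m,x}$.
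\end{proof}

Let us list some of the first nonlinear systems. For the AKNS type, \eqref{I} reads
\[
\alpha_2\rho h^2-(1+\alpha_1\rho+2\alpha_2j)h+c+\alpha_0\rho+\alpha_1j+\alpha_2\bigl(|w_x|^2-\tfrac14\rho^2\bigr)=0,
\]
and $w_{t_2}=iD^2w+\frac i2\rho w+if_2w$ with
\[
f_2=(\alpha_2\rho-2\alpha_0)(j-h\rho)+\alpha_1\bigl(\tfrac12\rho_{xx}-2|Dw|^2+\tfrac14\rho^2\bigr)-2\alpha_2\ip{iDw}{D^2w}.
\]
For the WKI type, the simplest nonconstant member is the analogue of the example in \cite{ZYSM}:
\[
h=\alpha s,\qquad w_{t_2}=iD^2(w/s)-i\alpha s^{-2}(j-\alpha s\rho)w .
\]
For family (II) we find
\[
w_{t_2}=iw_{xx}+\bigl(2\kappa^2w+\tfrac12\kappa w^2+\kappa\rho+\tfrac12\rho w\bigr)_x .
\]
In terms of $y=w+\kappa$, this is $y_{t_2}=iy_{xx}+\frac12(|y|^2y)_x+\kappa^2y_x-\frac12\kappa^2\bar y_x$, a real form of the deformed derivative NLS system of Mikhailov, Shabat and Yamilov \cite{MSY1}. Fixing $\lambda$ to obtain a modified system is a standard device; see \cite{Ts2}.

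\subsection{Bi-Hamiltonian structures and Liouville integrability}

Let $\Pi=i\psi\,\pa^{-1}\ip{i\psi}{\cdot}$. By \cite{MA1,MA2,MMZ}, the operators
\[
(J_0,M_0)=(-i,\ -\pa-\Pi),\qquad(\Pi-i,\ -\pa),\qquad(i\pa^2,\ \pa^3-\pa^2s^{-1}\Pi s^{-1}\pa^2)
\]
are Hamiltonian pairs for the AKNS, KN and WKI types, respectively. They satisfy
\begin{equation}\label{len}
K_m=J_0G_{m-m_0},\qquad K_{m+1}=M_0G_{m-m_0},\qquad m\ge2,
\end{equation}
where $m_0=2$ for the WKI type and $m_0=0$ otherwise. To form $\widetilde J_0$ and $\widetilde M_0$, replace $\psi$ by $w$ and $\pa$ by $D$, but keep the scalar $\pa^{-1}$ inside $\Pi$. Define
\begin{equation}\label{JM}
S=1+iwP^{-1}h',\quad J=S\widetilde J_0S^\dagger,\quad M=S\widetilde M_0S^\dagger,\quad \HH_m=\frac12\int\widetilde I_{m-m_0}\,dx .
\end{equation}
These operators are $2\times2$ matrix pseudo-differential operators. As usual, applying an inverse to a function means taking a suitable local preimage.

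\begin{theorem}\label{biH}
Let $h$ be admissible. Then $J$ and $M$ form a Hamiltonian pair, and the hierarchy \eqref{SH} satisfies
\begin{equation}\label{biHeq}
w_{t_m}=J\frac{\delta\HH_m}{\delta u},\qquad w_{t_{m+1}}=M\frac{\delta\HH_m}{\delta u},\qquad m\ge2 .
\end{equation}
The flows commute. The functionals $\HH_m$ are linearly independent, conserved, and in involution for both brackets. The operator $\Phi=MJ^{-1}$ is a hereditary recursion operator.
\end{theorem}

\begin{proof}
Since $I_n$ is invariant, $\ip{i\psi}{G_n}=\pa b_n$ for an invariant local $b_n$ vanishing at zero. Regard $h$ for a moment as an independent field. The gradient of $\frac12\int\widetilde I_n\,dx$ in $w$ is then $\widetilde G_n$. The functional is unchanged by the variation $\delta w=iyw$, $\delta h=y_x$, so its gradient in $h$ is $\widetilde b_n$. With $n=m-m_0$, the chain rule gives
\[
\frac{\delta\HH_m}{\delta u}=\widetilde G_n+h'^\dagger\widetilde b_n,\qquad
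\Bigl\langle iw,\frac{\delta\HH_m}{\delta u}\Bigr\rangle=(\pa+L^\dagger)\widetilde b_n=-P^\dagger\widetilde b_n .
\]
As $S^\dagger=1+h'^\dagger(P^\dagger)^{-1}\ip{iw}{\cdot}$, it follows that $S^\dagger\,\delta\HH_m/\delta u=\widetilde G_n$. Also $S\widetilde K_m=w_{t_m}$ by \eqref{adm}. Thus \eqref{biHeq} follows from \eqref{len}.

For the Jacobi identity we use the transformation rule of \cite{FF}: if a differential substitution has an invertible Gateaux derivative $\Lambda$, and $\Lambda B\Lambda^\dagger$ is expressible in the new variables, then $B$ is Hamiltonian if and only if $\Lambda B\Lambda^\dagger$ is. Consider the substitutions
\[
\psi\mapsto(\rho,v)=(\rho,\,j/\rho),\qquad w\mapsto(\rho,v)=(\rho,\,j/\rho-h).
\]
Their derivatives are
\[
\Lambda_0X=\bigl(2\ip{\psi}{X},\ \pa(\rho^{-1}\ip{i\psi}{X})\bigr),\qquad \Lambda X=\widetilde\Lambda_0X-(0,h'[X]),
\]
where $\widetilde\Lambda_0$ is $\Lambda_0$ with $w$ in place of $\psi$. Clearly $\Lambda_0$ is invertible. Since $\Lambda(iyw)=(0,Py)$, we have $\Lambda S=\widetilde\Lambda_0$, so $\Lambda$ is invertible too.

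Let $B$ be a linear combination of $J_0$ and $M_0$. Both $\psi^{-1}\circ\pa\circ\psi$ and $w^{-1}\circ D\circ w$ equal $\pa+\rho_x/(2\rho)+iv$. Hence $\Lambda_0B\Lambda_0^\dagger$ and $\Lambda(S\widetilde BS^\dagger)\Lambda^\dagger=\widetilde\Lambda_0\widetilde B\widetilde\Lambda_0^\dagger$ are the same operator in the variables $(\rho,v)$. Two applications of the rule show that $S\widetilde BS^\dagger$ is Hamiltonian. So $J,M$ is a Hamiltonian pair, and $\Phi$ is a hereditary recursion operator \cite{FF}.

Let $T_m$ be the derivation defined by \eqref{SH}. Because $h_{t_m}=f_{m,x}$, the operators $T_m-if_m$ and $D$ commute. Consequently $(T_m-inf_m)\widetilde F=\widetilde{F_{t_m}}$ for $F$ of charge $n$. Taking $F=I_k$ shows that all the $\HH_l$ are conserved. By \eqref{biHeq}, this is their involutivity. Their quadratic parts $\frac12\int\ip{w}{(-i\pa-h(0))^{l-m_0}w}\,dx$ are linearly independent.

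Finally, commutativity of the unperturbed flows gives $[T_l,T_m]w=iyw$, where $y=T_lf_m-T_mf_l=O(1)$. Applying $[T_l,T_m]$ to $h$ yields $y_x=Ly$. Since $L$ raises degrees, the lowest homogeneous part of $y$ has zero derivative. Hence $y=0$.
\end{proof}

Thus every admissible hierarchy is Liouville integrable in the sense of \cite{LSMY}.

\begin{rem}
For $h=\alpha\rho$ we have $P=\pa$ and $S=1+2\alpha iw\pa^{-1}\ip{w}{\cdot}$. Then $J=4\alpha\widetilde\Pi-i$ for the AKNS type and $J=(1+4\alpha)\widetilde\Pi-i$ for the KN type. Up to an overall sign, these are the first Hamiltonian operators of \cite{LSMY}.
\end{rem}

\section{Classification of the generalized spectral problems}

\begin{theorem}\label{main}
For each of the three types and every $h\in\A$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $h$ is admissible;
\item[\rm(b)] equation \eqref{adm} has a local solution for $m=2$;
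\item[\rm(c)] a local rotation transforms $h$ into one of the perturbations of Proposition \ref{suff}.
\end{itemize}
Perturbations of Proposition \ref{suff} with different parameters are inequivalent.
\end{theorem}

We have proved (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial. From now on, a \emph{solution} is a pair $(h,f)\in\A^2$ with
\[
Th=f_x,\qquad Tw=X:=\widetilde K_2+ifw .
\]
Put $c=h(0)$ and $e=f(0)-c^2$. For all three types, the linear part $T_0$ of the derivation $T$ is
\[
T_0w=\omega_+(\pa)w,\qquad T_0\bar w=\omega_-(\pa)\bar w,\qquad \omega_\pm(\xi)=\pm i\xi^2+2c\xi\pm ie .
\]
The main step is to show that $h$ contains at most the first derivative of the phase of $w$. After that, $h$ is determined up to equivalence by its terms of degree at most two.

\subsection{Two lemmas}

For a local $F$, write $F'[iyw]=L_Fy=\sum_l(R_lF)\pa^ly$, so that $L=L_h$. The $R_l$ are degree-preserving derivations with
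\[
R_lw_k=i\tbinom klw_{k-l},\qquad R_l\bar w_k=-i\tbinom kl\bar w_{k-l},\qquad R_l\pa^k\rho=0 .
\]
For $r\le N$, let $\A_{r,N}\subset\A$ consist of the series in $w_k,\bar w_k$ ($k\le r$) and $\pa^k\rho$ ($r<k\le N$). These generators are algebraically independent.

\begin{lemma}\label{phase}
Let $F\in\A$ have differential order at most $N$. Then $F\in\A_{r,N}$ if and only if $L_F$ has order at most $r$. In particular, if $\theta\in\A$ and $\theta_x\in\A_{1,N}$, then $\theta\in\A_{0,N-1}$.
\end{lemma}

\begin{proof}
The $R_l$ with $l>r$ annihilate the generators, which proves one direction. For the other we may assume that $F$ is a homogeneous polynomial. Using $\pa^k\rho=w\bar w_k+\cdots$, write $F$ as a polynomial in the generators, in $w^{-1}$ and in $w_{r+1},\dots,w_N$. We have $R_lw_l=iw$ and $R_lw_k=0$ for $k<l$. So the equations $R_NF=0,\dots,R_{r+1}F=0$ show in turn that $w_N,\dots,w_{r+1}$ do not occur. Thus $F$ is a polynomial in the generators divided by a power of $w$. By symmetry, it is also such a polynomial divided by a power of $\bar w$. Hence it is a polynomial in the generators. The last claim follows from $L_{\pa\theta}=\pa\circ L_\theta$.
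\end{proof}

Let $\F$ be an algebraic closure of $\mathbb{C}(w_k,\bar w_k:k\ge0)$. Derivations of this field extend uniquely to $\F$ and keep their commutation relations. An element $\sigma\in\F$ has \emph{degree} $d$ if $\mathcal E\sigma=d\sigma$, where $\mathcal E=\sum_k(w_k\,\pa/\pa w_k+\bar w_k\,\pa/\pa\bar w_k)$.

\begin{lemma}\label{lin}
Suppose that $\sigma\in\F$ has degree $d$ and $T_0\sigma\in\pa\F$.
\begin{itemize}
\item[\rm(i)] If $d\notin\{0,1,2\}$, then $\sigma=\pa\vartheta$ with $\vartheta\in\F$. If $\sigma$ is a real polynomial, $\vartheta$ can be taken to be a real homogeneous polynomial of degree $d$.
\item[\rm(ii)] If $\sigma\in\A_{1,N}$ is a quadratic form, then $\sigma\equiv\alpha_0\rho+\alpha_1j+\alpha_2|w_x|^2$ for some constants $\alpha_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\Delta_+(\xi)=\sum_k\xi^k\pa/\pa w_k$ and $\Delta_-(\xi)=\sum_k\xi^k\pa/\pa\bar w_k$. Then
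\[
\Delta_\pm(\xi)\pa=(\pa+\xi)\Delta_\pm(\xi),\qquad \Delta_\pm(\xi)T_0=(T_0+\omega_\pm(\xi))\Delta_\pm(\xi).
\]
Taking the variational derivative of $T_0\sigma\in\pa\F$, we see that $\Gamma=\delta\sigma/\delta w$ satisfies $(T_0+\omega_+(-\pa))\Gamma=0$. For any signs $a,b$ it follows that
\[
\bigl(T_0+\omega_a(\xi_1)+\omega_b(\xi_2)+\omega_+(-\pa-\xi_1-\xi_2)\bigr)\,\Delta_a(\xi_1)\Delta_b(\xi_2)\Gamma=0 .
\]
Here $\Delta_a\Delta_b\Gamma$ is a polynomial in $\xi_1,\xi_2$. The part of the operator of highest degree in $\xi_1,\xi_2$ is multiplication by $i(\pm\xi_1^2\pm\xi_2^2+(\xi_1+\xi_2)^2)\ne0$. Therefore $\Delta_a\Delta_b\Gamma=0$, that is, all second partial derivatives of $\Gamma$ vanish. Hence $(d-1)(d-2)\Gamma=\mathcal E(\mathcal E-1)\Gamma=0$, and $\Gamma=0$. Likewise $\delta\sigma/\delta\bar w=0$. Integrating $\sigma=d^{-1}\mathcal E\sigma$ by parts now produces $\vartheta$.

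(ii) Modulo total derivatives, the invariant part of $\sigma$ is a combination of $\rho,j,|w_x|^2$, and its part of charge two is $aw^2+bw_1^2$. The derivation $T_0$ preserves the charge, and
\[
T_0(aw^2+bw_1^2)\equiv2i\bigl(aew^2+(be-a)w_1^2-bw_2^2\bigr).
\]
The variational derivative of the right side vanishes only if $a=b=0$. The part of charge $-2$ is treated in the same way.
\end{proof}

\subsection{The operator $P$ has order one}

\begin{proposition}\label{rigid}
If $(h,f)$ is a solution, then $P$ has order one. Hence $h\in\A_{1,N}$ for some $N$.
\end{proposition}

If $P$ had higher order, $Py=0$ would be a singularly perturbed equation at small amplitude. We shall extract a conserved density from its fast solutions and show that no such density exists. Splitting off a factor and taking a trace is the usual way to obtain conservation laws from a Lax operator \cite{DS}. Here the amplitude plays the role of $\lambda^{-1}$.

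\begin{proof}
\emph{Step 1: an evolution equation for $P$.} Let $y(x)$ be arbitrary, with $Ty=0$, and let $Y$ be the evolutionary derivation with $Yw=iyw$. Then $Yh=Ly$. If $Yz=iyz+r$, then
\[
Y(Dz)=iyDz+i(Py)z+Dr .
\]
By induction, $Y(D^kw)-iyD^kw$ is a differential operator applied to $Py$. Since $K_2$ has charge one, $Y\widetilde K_2=iy\widetilde K_2+QPy$ for some differential operator $Q$. Therefore
\[
[Y,T]w=QPy+i(L_fy)w .
\]
Applying $[Y,T]$ to $h$ gives $\pa L_fy-L_ty=h'[QPy]+LL_fy$, where the subscript $t$ means that $T$ acts on the coefficients. Thus
\begin{equation}\label{triple}
P_t+PL_f=EP
\end{equation}
with the differential operator $E=h'\circ Q$.

\emph{Step 2: rescaling.} Suppose that $P=\sum_{l=0}^nP_l\pa^l$ has order $n\ge2$. Embed $\A$ in $\F[[\varepsilon]]$ by $F\mapsto\sum_d\varepsilon^dF_{(d)}$. Then $T$ extends to a derivation $T_0+O(\varepsilon)$ that commutes with $\pa$ and annihilates $\varepsilon$. Let $v_l$ be the lowest degree in $P_l$, and put
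\[
\gamma=\min\{v_l/(l-1):\ l\ge2,\ P_l\ne0\}>0 .
\]
Choose a root $\eta$ of $\varepsilon$ such that $\varepsilon^\gamma$ is an integer power of $\eta$. Let $\mathcal D$ be the ring of differential operators over $\F((\eta))$, and let $\mathsf d=\varepsilon^\gamma\pa$. The subring $\F[[\eta]][\mathsf d]$ is commutative modulo $\eta$, and
\[
\varepsilon^\gamma P=\chi(\mathsf d)+O(\eta),\qquad \chi(\xi)=\xi+\sum_{l\ge2}\chi_l\xi^l .
\]
Each $\chi_l$ is zero or a differential polynomial of degree $\gamma(l-1)$, and they are not all zero. So $\chi$ has a root $\sigma\ne0$ in $\F$. Write $\chi=\chi_*(\xi)(\xi-\sigma)^k$ with $\chi_*(\sigma)\ne0$. In the identity $(\mathcal E-\gamma\xi\pa_\xi)\chi=-\gamma\chi$, the coefficient of $(\xi-\sigma)^{k-1}$ gives $\mathcal E\sigma=-\gamma\sigma$. Moreover, $1+\sum_{l\ge2}\chi_l\sigma^{l-1}=0$, so
\begin{equation}\label{integral}
1/\sigma\ \text{ is integral over the ring of differential polynomials.}
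\end{equation}

\emph{Step 3: $\sigma$ is a conserved density of $T_0$.} In $\F[[\eta]][\mathsf d]$ there is a factorization
\[
\varepsilon^\gamma P=P_*P_\sigma,\qquad P_*=\chi_*(\mathsf d)+O(\eta),\qquad P_\sigma=(\mathsf d-\sigma)^k+O(\eta),
\]
with $P_\sigma$ monic of order $k$. Indeed, $\chi_*$ and $(\xi-\sigma)^k$ are coprime. So every polynomial $r$ of degree at most $n$ equals $\chi_*a+b\,(\xi-\sigma)^k$ with $\deg a<k$ and $\deg b\le n-k$. A leading error $\eta^lr(\mathsf d)$ is removed by adding $\eta^la(\mathsf d)$ to $P_\sigma$ and $\eta^lb(\mathsf d)$ to $P_*$, and this process converges $\eta$-adically.

Let $C$ be the remainder of $(P_\sigma)_t+P_\sigma L_f$ on right division by $P_\sigma$. By \eqref{triple}, $P_*C\in\mathcal DP_\sigma$. Suppose $C\ne0$. After multiplying by a power of $\eta$, we have $C=C_0(\mathsf d)+O(\eta)$ with $C_0\ne0$ and $\deg C_0<k$. Since $P_\sigma$ is monic, the quotient of $P_*C$ by $P_\sigma$ lies in $\F[[\eta]][\mathsf d]$. Reducing modulo $\eta$, we find that $(\xi-\sigma)^k$ divides $\chi_*C_0$, which is impossible. So $C=0$.

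It follows that $B\mapsto B_t+BL_f$ is a well-defined map on the $k$-dimensional space $\mathcal D/\mathcal DP_\sigma$. It obeys the Leibniz rule for $T$ and commutes with left multiplication by $\pa$. Let $\mathsf A$ and $\mathsf B$ be the matrices of $\pa$ and of this map on the basis $1,\pa,\dots,\pa^{k-1}$. Then
\[
\mathsf A_t-\mathsf B_x+[\mathsf A,\mathsf B]=0,\qquad\text{so}\qquad T\operatorname{tr}\mathsf A=\pa\operatorname{tr}\mathsf B .
\]
Now $\mathsf A$ is a companion matrix, with $\operatorname{tr}\mathsf A=\varepsilon^{-\gamma}(k\sigma+O(\eta))$. The coefficient of $\varepsilon^{-\gamma}$ gives $T_0\sigma\in\pa\F$.

\emph{Step 4: the contradiction.} The degree of $\sigma$ is negative, so Lemma \ref{lin} gives $\sigma=\pa\vartheta$ with $\vartheta\in\F$ nonconstant. Take a variable of highest order on which $\vartheta$ depends, say $w_l$; the case of $\bar w_l$ is the same. Then $\sigma=aw_{l+1}+b$ with $a\ne0$, where $a$ and $b$ lie in the algebraic closure $\F'$ of the field generated by all variables except $w_{l+1}$. The ring $\F'[w_{l+1}]$ is integrally closed and contains the differential polynomials. It does not contain $1/(aw_{l+1}+b)$. This contradicts \eqref{integral}.

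Hence $P$ has order one, and Lemma \ref{phase} gives the second assertion.
\end{proof}

\subsection{Reduction to normal form}

Local rotations with $\theta\in\A_{0,N-1}$ preserve both $\A_{0,N-1}$ and $\A_{1,N}$. If $\theta$ is homogeneous of degree $d\ge1$, the rotation changes the series $h$ into $h+\theta_x+O(d+1)$ and does not change $f(0)$.

\begin{lemma}\label{comp}
Let $(h,f)$ and $(h^*,f^*)$ be solutions with $f(0)=f^*(0)$, $h-h^*=O(2)$ and $h_{(2)}\equiv h^*_{(2)}$. Then $h$ and $h^*$ are equivalent.
\end{lemma}

\begin{proof}
By Proposition \ref{rigid}, $h,h^*\in\A_{1,N}$ for some $N$. Suppose that $h-h^*=O(d)$ with $d\ge2$. We have
\begin{equation}\label{diff}
\pa(f-f^*)=(h-h^*)'[X]+(h^*)'[X-X^*].
\end{equation}
If $f-f^*=O(l)$ with $1\le l\le d$, then $X-X^*=O(l+1)$. So \eqref{diff} gives $f-f^*=O(d)$ by induction on $l$. Its part of degree $d$ then reads $T_0(h-h^*)_{(d)}\equiv0$.

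Therefore $(h-h^*)_{(d)}=-\pa\theta_d$ with $\theta_d$ homogeneous of degree $d$. This holds by assumption if $d=2$, and by Lemma \ref{lin} if $d\ge3$. By Lemma \ref{phase}, $\theta_d\in\A_{0,N-1}$. After the rotation by $\theta_d$ we have $h-h^*=O(d+1)$, with the same $N$. The angles of the successive compositions converge degree by degree in $\A_{0,N-1}$, and the limit transforms $h$ into $h^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(h,f)$ be a solution. By Proposition \ref{rigid}, $h_{(1)}$ is a combination of $p,q,p_x,q_x$. A rotation with $\theta$ linear in $p,q$, followed by a constant rotation, gives $h_{(1)}=\kappa p$ with $\kappa\ge0$.

\emph{The case $\kappa=0$.} In degree two, $Th=f_x$ gives $T_0h_{(2)}\equiv0$. By Lemma \ref{lin}, $h_{(2)}$ is congruent to a combination of $\rho,j,|w_x|^2$. The solution $h^*$ of \eqref{I} is
\begin{equation}\label{quad}
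h^*=c+\alpha_0\rho+\alpha_1(j-c\rho)+\alpha_2(|w_x|^2-2cj+c^2\rho)+O(4),
\end{equation}
so the $\alpha_k$ can be chosen to make $h^*_{(2)}\equiv h_{(2)}$. Since $h^*$ is invariant, any constant may be added to $f^*$. Lemma \ref{comp} shows that $h$ is equivalent to $h^*$.

\emph{The case $\kappa>0$.} Put $k=h-c$, $g=f-2ck-c^2$ and $\pa_\tau=T-2c\pa$. The equations become
\begin{equation}\label{tau}
k_\tau=g_x,\qquad w_\tau=iw_{xx}+2kw_x+k_xw+i(g-k^2)w+\mathcal N+O(4),
\end{equation}
where, for the AKNS, KN and WKI types respectively,
\[
\mathcal N=\tfrac i2\rho w,\qquad \tfrac12(\pa-ic)(\rho w),\qquad -\tfrac i2(\pa-ic)^2(\rho w).
\]
In degree one we get $g(0)=0$ and $g_{(1)}=-\kappa q_x$. Hence
\[
(w_\tau)_{(2)}=\kappa(2pw_x+\bar w_xw)=\kappa\,\pa(\tfrac12w^2+\rho).
\]
This is a total derivative, so degree two gives $T_0k_{(2)}\equiv0$. By Lemmas \ref{phase} and \ref{lin}, a rotation with quadratic $\theta$ makes $k_{(2)}=\alpha_0\rho+\alpha_1j+\alpha_2|w_x|^2$. Its flux under $w_\tau=iw_{xx}$ is
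\[
F=-2\alpha_0j+\alpha_1(\tfrac12\rho_{xx}-2|w_x|^2)-2\alpha_2\ip{iw_x}{w_{xx}},
\]
and $g_{(2)}=F+\kappa^2(\frac12\re w^2+\rho)$. Since $2p^2=\re w^2+\rho$, we obtain
\[
(w_\tau)_{(3)}=\pa(k_{(2)}w)+k_{(2)}w_x+iFw+\tfrac i2\kappa^2\rho w+\mathcal N .
\]
Degree three of \eqref{tau} requires
\begin{equation}\label{deg3}
k_{(3)}'[iw_{xx}]+k_{(2)}'[(w_\tau)_{(2)}]+\kappa\re(w_\tau)_{(3)}\equiv0 .
\end{equation}

Evaluate \eqref{deg3} on $w=\zeta+e^{i\xi x}$, with $\zeta\in\mathbb{C}$ and real $\xi\ne0$, and take the average $\av$ over a period. Put $\alpha(\xi)=\alpha_0+\alpha_1\xi+\alpha_2\xi^2$. The three terms are as follows.
\begin{itemize}
\item On this function $iw_{xx}=-\xi w_x$. So the first term has average zero, and $F+\xi k_{(2)}$ is independent of $x$.
\item The gradient of $\int k_{(2)}dx$ is $2\alpha(0)\zeta+2\alpha(\xi)e^{i\xi x}$. The function $(w_\tau)_{(2)}$ has mean zero, and its coefficient of $e^{i\xi x}$ is $i\kappa\xi(\zeta+\bar\zeta)$, which is imaginary. So the second term has average zero.
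\item For the third term we have
\begin{gather*}
\av(k_{(2)}w_x+iFw)=\av\bigl(i(F+\xi k_{(2)})e^{i\xi x}\bigr)+i\zeta\av F=-2i\zeta\xi\alpha(\xi),\\
\av(\rho w)=\zeta(|\zeta|^2+2),\qquad \av\mathcal N=\tfrac i2n_c\av(\rho w),
\end{gather*}
where $n_c=1,\,-c,\,c^2$ for the AKNS, KN and WKI types.
\end{itemize}
Consequently
\begin{equation}\label{obs}
\kappa\re(i\zeta)\Bigl(\tfrac12(\kappa^2+n_c)(|\zeta|^2+2)-2\xi\alpha(\xi)\Bigr)=0
\end{equation}
for all $\zeta$ and $\xi$. This forces $\alpha_0=\alpha_1=\alpha_2=0$ and $\kappa^2=-n_c$. The last equation is impossible for the AKNS and WKI types. For the KN type it gives $c=\kappa^2$, so $h=h^*+O(3)$ with $h^*=\kappa^2+\kappa p$. The degree one computation applies to both solutions and gives $f(0)=c^2=f^*(0)$. Lemma \ref{comp} completes the proof of (b)$\Rightarrow$(c).

\emph{Inequivalence.} A local rotation preserves $h(0)$. Modulo total derivatives it acts on $h_{(1)}$ by a constant rotation, so it preserves $\kappa$. If it transforms one member of (I) into another, their quadratic parts are congruent. Since $\rho,j,|w_x|^2$ are independent modulo total derivatives, \eqref{quad} shows that the $\alpha_k$ agree.
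\end{proof}

\begin{corollary}\label{cor}
\begin{itemize}
\item[\rm(i)] Let $I$ be an invariant local density with $I\equiv I_n$, $n\ge3$. No admissible $h$ satisfies $h=c+\alpha\widetilde I$ with $\alpha\ne0$.
\item[\rm(ii)] Let $h$ be an admissible differential polynomial that is not equivalent to a member of {\rm(II)}. Then $h=c+\alpha(p^2+q^2)-\theta_x$ with $\theta$ as in \eqref{rot}. For the WKI type, $\alpha=0$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The part $h_{(2)}$ would be invariant and congruent to $\alpha\ip{w}{(-i\pa-c)^nw}$, whose gradient has order $n$. An invariant quadratic form in $\A_{1,N}$ has a gradient of order at most two.

(ii) By Theorem \ref{main}, $h+\theta_x=I(w,Dw)$ with $I$ as in \eqref{I}. Substitute $w_k=(iv)^kw$ and put $y=v-h$, which is a polynomial in $v,p,q$. Then
\[
v(1+R_0\theta)=y+I(w,iyw).
\]
If $\alpha_2\ne0$, the right side has even degree in $v$. So $\alpha_2=0$, and $\pa y/\pa v=(1+R_0\theta)/(1+\alpha_1b)$, where $b=2-2/s$ for the WKI type and $b=\rho$ otherwise. The invariant part $1/(1+\alpha_1b)$ must be a polynomial, so $\alpha_1=0$. Setting $v=0$ shows that $\alpha_0I_0$ is a polynomial, so $\alpha_0=0$ for the WKI type.
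\end{proof}

\subsection{Complex perturbations and the classical spectral problems}

Since so(3,$\mathbb{C}$) is isomorphic to sl(2,$\mathbb{C}$), the problems \eqref{SP} with complex coefficients are the perturbed classical AKNS, KN and WKI problems, with potentials proportional to $p\pm iq$.

\begin{theorem}\label{cplx}
Allow complex coefficients in $h$, $f_m$ and $\theta$. Then $h$ is admissible if and only if it is equivalent either to a solution of \eqref{I} with complex parameters, or to
\begin{equation}\label{IIc}
h=-\mu(\lambda_0)+\beta_1p+\beta_2q,\qquad \beta_1^2+\beta_2^2=-\nu(\lambda_0)^2,\qquad (\beta_1,\beta_2)\ne0,\quad\lambda_0\in\mathbb{C}.
\end{equation}
\end{theorem}

\begin{proof}
Read the previous formulas in their $e_2,e_3$ components and extend scalars, so that $\ip{\cdot}{\cdot}$ becomes bilinear. Proposition \ref{suff}(I), Proposition \ref{rigid}, the three lemmas and the case $\kappa=0$ do not use reality.

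In the remaining case we arrange that $h_{(1)}=\ip{\beta}{u}$ with $\beta=(\beta_1,\beta_2)\ne0$. Degree one again forces $g(0)=0$. The quantities computed from \eqref{tau}, and the average of \eqref{deg3}, are polynomial in $\beta_1,\beta_2,c$ and the $\alpha_k$. For real $\beta$, a constant rotation shows that this average is the left side of \eqref{obs}, with $\kappa\re(i\zeta)$ replaced by $\ip{\beta}{i\zeta}$ and $\kappa^2$ by $\beta_1^2+\beta_2^2$. The same identities therefore hold for complex parameters. They force $\alpha_k=0$ and $\beta_1^2+\beta_2^2=-n_c$. In all three cases $n_c=\nu(\lambda_0)^2$ when $\mu(\lambda_0)=-c$. By Lemma \ref{comp}, it only remains to show that \eqref{IIc} is admissible.

Write $\widetilde V_0^{[m]}=\widetilde Ae_1+\widetilde Z$. The quotient $\widetilde Z/\nu$ is a polynomial in $\lambda$, so we may put $f_m=(\ip{\beta}{\widetilde Z/\nu}-\widetilde A)|_{\lambda=\lambda_0}$. Suppose that $\nu_0=\nu(\lambda_0)\ne0$. Then $E_1=\beta_1e_1+\nu_0e_2$ and $E_2=\beta_2e_1+\nu_0e_3$ satisfy $[E_1,E_2]=-\beta_1E_1-\beta_2E_2$. Their span contains $U(\lambda_0)$ and $V^{[m]}(\lambda_0)$ but not $e_1$, so \eqref{curv} gives $h_{t_m}=f_{m,x}$. Each coefficient of this identity is polynomial in $(\lambda_0,\beta)$. The case $\nu_0=0$ follows by continuity on the cone $\beta_1^2+\beta_2^2+\lambda_0^2=0$.
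\end{proof}

\begin{rem}
Xu's perturbation \cite{Xu} is the WKI case of \eqref{IIc} with $\lambda_0=0$. By Theorem \ref{main}, it has no real so(3,$\mathbb{R}$) counterpart.
\end{rem}

\section{Conclusion and discussion}

We have determined all perturbations $h$, regular at zero, for which the spectral problems \eqref{SP} generate local hierarchies, and we have given their bi-Hamiltonian structures by the single formula \eqref{JM}. Locality of the second-order flow already implies locality of all higher flows. The two hierarchies of \cite{LSMY} are the members of (I) with $c=\alpha_1=\alpha_2=0$. By Corollary \ref{cor}, they are essentially the only members of (I) with polynomial $h$, and the same perturbation cannot work for the WKI type.

Every hierarchy obtained here is mapped to the unperturbed one by the nonlocal substitution $\psi=w\exp(-i\int(h\,dx+\sum_mf_m\,dt_m))$. The theorems thus describe all the local forms that these hierarchies take under such substitutions.

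Our arguments concern Taylor series at $u=0$, and regularity there is used essentially in \eqref{integral}. Perturbations that are singular at zero are not covered. Their classification, and the corresponding problem for multicomponent spectral matrices, are left open.

\end{document}
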